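# Dynamic Stimulation of True Long-Range Order in Two-Dimensional Lattice Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** In two dimensions, thermal fluctuations remove the Bose condensate at every nonzero temperature, so cooling alone never recovers the coherence of the ground state. We show that periodic driving can recover it. We consider the Bose-Hubbard model with a Bragg pulse and resonantly pulsed tunneling, weakly coupled to local thermal baths whose spectral density has a threshold $(\varepsilon-\Omega)^s$ at the driving frequency. For $0<s<1$ we prove from the many-body Floquet master equation a lower bound on the condensate fraction that is independent of the lattice size. Off-diagonal long-range order follows at any bath temperature if the density is high enough, and at any density if the bath noise is weak enough. This includes parameters for which the undriven ground state is a Mott insulator. For $s\ge1$ and nonzero Ohmic noise we prove that there is no condensate.

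---

The ground state of the Bose-Hubbard model (BHM) is either a Mott insulator or a superfluid with coherence over infinite distances [1]. Robertson, Galitski, and Refael [2] proposed that a periodic drive can restore the coherence that a warm bath takes away, much as microwaves stimulate superconductivity [3]. Summing chain diagrams on the square lattice, they found a driven phase boundary that resembles the one at $T=0$, and they left the nature of the coherent phase open. Chain diagrams omit the long-wavelength fluctuations that forbid a two-dimensional condensate at every $T>0$ [4]. To restore the order of the ground state, a drive must overcome these fluctuations, and no positive effective temperature will do so.

Later work has approached this goal from several sides. Driven or filtered couplings to a bath can cool a lattice system [5,6] and stabilize gapped phases [7,8]. Engineered dissipation can produce a condensate [9], but in the model of Ref. [10] a thermal bath destroys its long-range order. Driven ideal gases condense at high density when the number of modes is fixed [11,12], and finite chains can condense far above their equilibrium crossover temperature [13]. Shi, Matsyshyn, and Sodemann Villadiego showed with a Boltzmann equation that driving imprints the thresholds of a bath on the occupations of a three-dimensional Bose gas [14]. Two-dimensional order is known in classical nonequilibrium models [15]. Closest in spirit to our work, Diessel, Kim, and Altman obtained it from non-Markovian damping and a conserved charge, by a scaling analysis of Langevin equations that model two different baths [16]. Steady-state condensation is also the subject of the recent preprints [17], with which we make no detailed comparison. We know of no proof that a drive and a bath at a single $T>0$ can sustain a condensate on an infinite two-dimensional lattice.

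The mechanism we use is the following. Let a mode at energy $\omega$ exchange particles with a condensate at rates $r_\uparrow$ and $r_\downarrow$. Its occupation is then $r_\uparrow/(r_\downarrow-r_\uparrow)$. At equilibrium this is about $T/\omega$ for any bath, and its integral over two-dimensional momenta diverges. Now suppose that a band of bath modes begins exactly at the driving frequency $\Omega$. A downward transition can take a quantum from the drive and emit $\Omega+\omega$ into this band. The corresponding upward transition would emit $\Omega-\omega$, which lies outside it. Thus $r_\downarrow-r_\uparrow\sim\omega^s$ while $r_\uparrow$ stays bounded, and the integral converges for $s<1$.

In this Letter we turn this estimate into a proof and show that the condition $s<1$ is sharp. We add two ingredients to the model of Ref. [2]: the threshold in the bath, and a pulsed tunneling that removes the interaction stroboscopically. Our one approximation is the standard limit of weak coupling to the bath, taken before the thermodynamic limit. We do not factorize correlations or assume that a condensate exists. The steady state lacks detailed balance and is not known explicitly, so we control it with a Lyapunov function.

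We place $N=\rho M$ bosons on a periodic square lattice of $M=L^2$ sites, with $L$ even and $\hbar=k_B=1$. The Hamiltonian is

$$
\begin{aligned}
H(t)={}&\frac U2\sum_i n_i(n_i-1)-Jf(t)\sum_{\langle ij\rangle}(a_i^\dagger a_j+\text{h.c.})+V\cos(\Omega t)\sum_i\sigma_i n_i\\
&+\sum_{i\alpha}\varepsilon_\alpha b_{i\alpha}^\dagger b_{i\alpha}+\sum_{i\alpha}g_\alpha(b_{i\alpha}^\dagger+b_{i\alpha})\,n_i .
\end{aligned}\tag{1}
$$

Here $\sigma_i=\pm1$ labels the two sublattices, so the third term is a Bragg pulse of wave vector $(\pi,\pi)$. We take $0<V\le\Omega/2$. The tunneling has time average $J$ and is applied in kicks,

$$
f(t)=(1+\cos\Omega t)\,\tau\sum_n\delta(t-n\tau),\qquad \tau=2\pi/U,\qquad U=4\Omega. \tag{2}
$$

All baths have temperature $T$ and spectral density

$$
G(\varepsilon)=\sum_\alpha g_\alpha^2\,\delta(\varepsilon-\varepsilon_\alpha)
=\eta\,\varepsilon\, e^{-\varepsilon/\Lambda}+\kappa\,\Omega\,(\varepsilon/\Omega-1)_+^s\,\chi(\varepsilon/\Omega), \tag{3}
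$$

where $x_+=\max(x,0)$. The first term is the Ohmic bath of Ref. [2], and the second is the band with a threshold. Its shape $\chi(x)\ge0$ is continuous, vanishes for $x\ge3/2$, and is smooth and positive on $[1,5/4]$.

We write $C$, $C_1,\dots$ and $c_0$ for positive constants that depend only on $s$, $\chi$, $V/\Omega$ and $\Lambda/\Omega$. The same convention applies to $O(\cdot)$. We assume throughout that $J/\Omega$ is below such a constant, which is the regime $J\ll U$.

Let $N_k$ be the occupation of the Floquet mode with momentum $k$. Our main result is that for $\kappa>0$ and $0<s<1$, *every steady state satisfies*

$$
1-\frac{\langle N_0\rangle}{N}\le\delta\equiv C\vartheta\left(\frac1\rho+\frac1{\rho^2}\right),
\qquad
\vartheta=\frac1{e^{\Omega/T}-1}+\frac{\eta\,(T+J)}{R}, \tag{4}
$$

*for all $L$, $\rho$, $T$ and $\eta\ge0$.* Here $R=\kappa\Omega(J/\Omega)^{2+s}$ sets the rate of the drive-assisted transitions, and $\vartheta$ measures the noise that competes with them.

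We first dispose of the interaction $H_U$, the first term of Eq. (1). It commutes with every other term except the tunneling. Since $n(n-1)/2$ is an integer, $e^{iH_U\tau}=1$, which is the revival observed in Ref. [18]. The tunneling acts only at multiples of $\tau$. In the interaction picture of $H_U$, the Hamiltonian is therefore exactly Eq. (1) without its first term, and the two pictures coincide at every kick. This step holds at any bath coupling. We work in this picture from now on.

The one-particle Floquet modes have the form

$$
\Phi_k(i,t)=M^{-1/2}\,e^{ik\cdot x_i-iE_kt-i\sigma_i\theta(t)/2}\,u_{k\sigma_i}(t),
$$

with $\theta(t)=\theta_0\sin\Omega t$, $\theta_0=2V/\Omega$, and periodic $u_{k\sigma}$. Define $e_k=1-\tfrac12(\cos k_1+\cos k_2)\in[0,2]$. The Schrödinger equation becomes

$$
(E_k+i\partial_t)\,u_{k\sigma}=\Omega\, y_k f(t)\,e^{i\sigma\theta(t)}\,u_{k,-\sigma},\qquad y_k=\frac{4J}{\Omega}(e_k-1). \tag{5}
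$$

Denoting period averages by a bar, we find from Eq. (2)

$$
\overline{fe^{i\sigma\theta}}=\alpha_0,\qquad \overline{fe^{i\sigma\theta}e^{\pm i\Omega t}}=\alpha_1\mp\sigma\alpha_2 ,
$$

where $\alpha_0=\frac12(1+\cos\theta_0)$, $\alpha_1=\frac12$ and $\alpha_2=\frac12\sin\theta_0$ are all positive.

The one-period propagator $\mathcal U(y)$ of this two-level problem is entire in $y$. The matrix $(\mathcal U-1)/y$ equals $-2\pi i\alpha_0\sigma^x$ at $y=0$, where its eigenvalues are simple. The solution that continues $(1,1)$ is therefore analytic for small real $y$, uniformly in $t$:

$$
E_k=\Omega\,[\alpha_0y_k+O(y_k^2)],\qquad u_{k\sigma}=1+y_ku^{(1)}_\sigma+O(y_k^2). \tag{6}
$$

The second solution is the one labeled by $k+(\pi,\pi)$, so the full Brillouin zone supplies all $M$ modes. At first order Eq. (5) reads $i\dot u^{(1)}_\sigma=\Omega(fe^{i\sigma\theta}-\alpha_0)$. Integration by parts gives

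$$
\overline{e^{\pm i\Omega t}u_\sigma^{(1)}}=\pm\alpha_1-\sigma\alpha_2. \tag{7}
$$

We now let $\eta,\kappa\to0$ at fixed ratio and fixed $L$. The resulting Floquet-Born-Markov theory [11,13] describes a mixture of Fock states of these modes, in which a particle jumps from $p$ to $k$ at the rate $(R/M)\,r(p,k)N_p(1+N_k)$. With $\omega=E_p-E_k$,

$$
r(p,k)=\frac1R\sum_m w_m(p,k)\,\Gamma(\omega+m\Omega),\qquad
w_m(p,k)=\frac12\sum_\sigma\Big|\overline{e^{im\Omega t}u^*_{k\sigma}u_{p\sigma}}\Big|^2. \tag{8}
$$

Here $\Gamma(\varepsilon)=2\pi G(\varepsilon)/(1-e^{-\varepsilon/T})$ and $G(-\varepsilon)=-G(\varepsilon)$. As usual, this description presupposes nondegenerate quasienergy differences. We ensure that by an arbitrarily small generic shift of the $E_k$, removed after the weak-coupling limit. The rates are continuous in this shift.

The rates depend on momenta only through $e_p$ and $e_k$, and $\partial$ will denote a derivative with respect to either. By Eq. (6), both $u_{k\sigma}^*u_{p\sigma}-1$ and its derivatives are $O(J/\Omega)$. Parseval's identity and the Schwarz inequality then give

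$$
|w_0-1|+|\partial w_0|=O(J/\Omega),\qquad \sum_{m\ne0}\big(w_m+|\partial w_m|\big)=O(J^2/\Omega^2). \tag{9}
$$

We also have $w_{-m}(k,p)=w_m(p,k)$ and, from Eq. (7),

$$
w_1(p,k)=\alpha_1^2(y_p-y_k)^2+\alpha_2^2(y_p+y_k)^2+O(J^3/\Omega^3). \tag{10}
$$

Since $|\omega|<\Omega/4$, the threshold band enters Eq. (8) only through $m=1$ when $\omega>0$ and through $m=-1$ when $\omega<0$. Calling the Ohmic contribution $r_O$, we obtain

$$
r(p,k)=h(p,k)+\nu_{pk}\,[h(p,k)+h(k,p)]+r_O(p,k), \tag{11}
$$

where $\nu_{pk}=(e^{(\Omega+|\omega|)/T}-1)^{-1}\le\vartheta$ and

$$
h(p,k)=c(e_p,e_k)\,(e_p-e_k)_+^s,\qquad
c=2\pi\frac{\Omega^2}{J^2}\,w_1\left[\frac{\omega}{J(e_p-e_k)}\right]^s\chi\Big(1+\frac\omega\Omega\Big).
$$

The quotient in square brackets is analytic and equals $4\alpha_0+O(J/\Omega)$. For $k=0$, the leading part of Eq. (10) is proportional to $\alpha_1^2e_p^2+\alpha_2^2(2-e_p)^2$, which never vanishes. This is why we modulate the tunneling as well as the potential. Hence, for $e_p\ge e_k$,

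$$
0\le c\le C,\qquad |\partial c|\le C,\qquad c(e_p,0)\ge c_0. \tag{12}
$$

For the Ohmic part, $|\Gamma_O(\varepsilon)|\le2\pi\eta(T+|\varepsilon|)e^{-|\varepsilon|/\Lambda}$ and $|\Gamma_O'|\le2\pi\eta(1+T/\Lambda)$. Its asymmetry is

$$
A_O(p,k)=r_O(p,k)-r_O(k,p)=\frac{2\pi}{R}\sum_mw_mG_O(\omega+m\Omega).
$$

By Eq. (9), the term $m=0$ dominates the derivative of this sum, and

$$
r_O+|\partial r_O|\le C\vartheta,\qquad
\frac{\partial A_O}{\partial e_p}=\frac{8\pi\alpha_0\eta J}{R}\,[1+O(J/\Omega)]\ge0. \tag{13}
$$

Being antisymmetric, $A_O$ decreases with $e_k$ and is nonnegative for $e_p\ge e_k$. Equations (11)–(13) are all that we need to know about the drive.

We turn to the many-body problem, which is a nonreversible inclusion process [19]. Let $\mathcal L$ be its generator, so that $d\langle F\rangle/dt=R\langle\mathcal LF\rangle$ for any function $F$ of the occupations. With $A(p,k)=r(p,k)-r(k,p)$, we have exactly

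$$
\mathcal LN_k=\lambda_kN_k+I_k,\qquad \lambda_k=\frac1M\sum_pA(p,k)N_p-S_k, \tag{14}
$$

where $I_k=M^{-1}\sum_pr(p,k)N_p$ and $S_k=M^{-1}\sum_pr(k,p)$. All sums include $p=k$, whose contributions cancel. The averages of Eq. (14) do not close. We instead consider

$$
F=\sum_{m=1}^{N_0}\frac1m-\ln Z,\qquad Z=\sum_k\psi_kN_k, \tag{15}
$$

with weights $1\le\psi_k\le\psi_0$ to be chosen. Logarithmic Lyapunov functions were used in Ref. [12] for deterministic equations with a fixed number of modes. Here we must also handle number fluctuations and a level spacing that closes as $L\to\infty$.

The harmonic sum in Eq. (15) cancels the Bose factors of the condensate. A jump into mode $0$ has a rate proportional to $N_0+1$ and raises the sum by $1/(N_0+1)$. A jump out has a rate proportional to $N_0$ and lowers it by $1/N_0$. Therefore

$$
\mathcal L\sum_{m=1}^{N_0}\frac1m\ge\frac1M\sum_{p\ne0}\big[r(p,0)N_p-r(0,p)(1+N_p)\big]\ge\lambda_0 .
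$$

This also holds at $N_0=0$, where the loss term is absent. Concavity gives $\mathcal L\ln Z\le\mathcal LZ/Z$. In every configuration, then,

$$
\mathcal LF\ge W/Z,\qquad W=\lambda_0Z-\mathcal LZ. \tag{16}
$$

We insert Eq. (14), symmetrize, and multiply the linear terms by $\sum_kN_k/(\rho M)=1$. This turns $W$ into a quadratic form,

$$
W=\frac1{2M}\sum_{k,p}\Big[P_{kp}-\frac{B_k+B_p}{\rho}\Big]N_kN_p, \tag{17}
$$

$$
\begin{aligned}
P_{kp}&=\psi_k[A(p,0)-A(p,k)]+\psi_p[A(k,0)-A(k,p)],\\
B_p&=\frac1M\sum_kr(p,k)\psi_k+\psi_p(S_0-S_p).
\end{aligned}
$$

The weights should compensate for the slow drainage of the low-lying modes. We choose $\psi_k=K+\varphi_k$ with $K\ge1$, where $\varphi_k=e_k^{-s}$ for $k\ne0$ and $\varphi_0=\max_{k\ne0}\varphi_k$. From $e_k\ge|k|^2/\pi^2$ we get

$$
\varphi_0\le L^{2s},\qquad \frac1M\sum_k\varphi_k\le C. \tag{18}
$$

The second bound is uniform in $L$ because $s<1$.

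To bound the symmetric matrix $P$, take $e_k\le e_p$ and $p\ne0$, and write

$$
P_{kp}=K[A(p,0)+A(k,0)]+\varphi_k[A(p,0)-A(p,k)]+\varphi_p[A(k,0)+A(p,k)].
$$

In each entry $A=h+A_O$. By Eq. (13), $A_O$ contributes nonnegatively to all three brackets, so we may drop it. Equation (12) bounds what remains:

$$
\begin{aligned}
K[h(p,0)+h(k,0)]&\ge Kc_0e_p^s,\\
\varphi_k[h(p,0)-h(p,k)]&\ge e_k^{-s}\,[c(e_p,0)-c(e_p,e_k)]\,e_p^s\ge-Ce_p^s,\\
\varphi_p[h(k,0)+h(p,k)]&\ge e_p^{-s}\,[c_0e_k^s+(c_0-Ce_k)(e_p-e_k)^s]\ge c_0-Ce_p^s.
\end{aligned}
$$

The left side of the second line vanishes if $k=0$. The third line uses $e_k^s+(e_p-e_k)^s\ge e_p^s$. Adding them gives

$$
P_{kp}\ge c_0+(c_0K-C_1)\,e_p^s,\qquad P_{00}=0. \tag{19}
$$

To bound $B$, write

$$
B_p=\frac1M\sum_kr(p,k)\varphi_k+\varphi_p(S_0-S_p)+KS_0 .
$$

Equations (11)–(13) give $r(p,k)\le C(e_p^s+\vartheta)$. With Eq. (18) this controls the first term, and it also gives $S_0\le C\vartheta$. For the middle term we use

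$$
r(0,k)-r(p,k)\le\nu_{0k}h(k,0)-\nu_{pk}h(k,p)+C\vartheta e_p\le C\vartheta e_p^s .
$$

If $e_k\le e_p$, the last step follows from $h(k,0)\le Ce_p^s$. If $e_k>e_p$, it follows from $\nu_{pk}\ge\nu_{0k}$ and $h(k,0)-h(k,p)\le Ce_p^s$. Averaging over $k$ gives $\varphi_p(S_0-S_p)\le C\vartheta$, and so

$$
B_p\le C_2\,(e_p^s+K\vartheta). \tag{20}
$$

We now set $K=1+(C_1+2C_2/\rho)/c_0$ and $\delta=2C_2K\vartheta/(c_0\rho)$, which is bounded as stated in Eq. (4). We may assume $\delta<1$, since otherwise there is nothing to prove. By Eqs. (19) and (20), the bracket in Eq. (17) is at least $-c_0\delta$ for $k=p=0$ and at least $c_0(1-\delta)$ for every other pair. Thus

$$
W\ge\frac{c_0}{2M}\big[(1-\delta)N^2-N_0^2\big].
$$

We divide by $Z$, using $Z\le\psi_0N$ in the positive term and $Z\ge\psi_0N_0$ in the negative one, and arrive at

$$
\mathcal LF\ge\frac{c_0}{2M\psi_0}\big[(1-\delta)N-N_0\big]. \tag{21}
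$$

In a steady state $\langle\mathcal LF\rangle=0$, so $\langle N_0\rangle\ge(1-\delta)N$. This proves Eq. (4).

The same inequality bounds the time needed to form the condensate. The values of $F$ lie in an interval of length at most $1+\ln(N\psi_0)$. Integrating Eq. (21) from any initial distribution gives

$$
\frac1t\int_0^t\frac{\langle N_0\rangle}{N}\,dt'\ge1-\delta-\frac{2\psi_0[1+\ln(N\psi_0)]}{c_0\,\rho\,Rt}. \tag{22}
$$

At fixed density, a time of order $R^{-1}L^{2s}\ln L$ suffices.

We can now return to the spatial correlation function. Just after any kick, $\langle a_i^\dagger a_j\rangle=\sum_k\langle N_k\rangle\Phi_k^*(i,t)\Phi_k(j,t)$, with $M|\Phi_k|^2=1+O(J/\Omega)$. Separating the term $k=0$ yields

$$
|\langle a_i^\dagger a_j\rangle|\ge\rho\,[1-2\delta-O(J/\Omega)]\qquad\text{for all }i,\ j,\ L. \tag{23}
$$

At a time $t$ after the kick, the interaction replaces $a_i$ by $e^{-iUtn_i}a_i$. By the Schwarz inequality, this changes the correlation by at most $2Ut\max_i\langle n_i\rangle^{1/2}\max_i\langle n_i(n_i-1)^2\rangle^{1/2}$. These moments are bounded uniformly in $L$, because a Fock state obeys $\langle a_i^{\dagger m}a_i^m\rangle\le m!\,(\sum_k|\Phi_k(i,t)|^2N_k)^m\le m!\,(2\rho)^m$. The long-range order thus lasts for a fraction of each period that does not shrink with the lattice.

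Equation (4) describes a coherent region unlike that of any equilibrium state. At every bath temperature and Ohmic coupling, a threshold of any relative strength $\kappa/\eta>0$ gives a finite critical density. At every density, the condensate fraction tends to one as $\vartheta\to0$. This includes integer filling with $J\ll U$, where the undriven ground state is insulating. For $\eta=0$ the bound does not involve $J$, so the order survives at arbitrarily weak tunneling up to a bath temperature set by $U$ and $\rho$.

The singular threshold cannot be dispensed with. *If $s\ge1$ or $\kappa=0$, and $\eta,T>0$, then at every density all steady-state occupations $\langle N_q\rangle$ stay bounded as $L\to\infty$.* In proving this we let constants depend on everything except $L$ and $q$, and we let $R$ be any unit of rate.

The rates are now Lipschitz in $e_p$ and $e_k$, so $|\lambda_q-\lambda_k|\le C|e_q-e_k|$. The Ohmic term with $m=0$ gives $r\ge r_{\min}>0$. Define $Z$ with the new weights $\psi_k=(|e_k-e_q|+\epsilon)^{-1}$, where $0<\epsilon<1$. Equation (14) gives

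$$
\lambda_qZ-\mathcal LZ=\sum_k\psi_k[(\lambda_q-\lambda_k)N_k-I_k]\le N\Big[C-\frac{r_{\min}}M\sum_k\psi_k\Big], \tag{24}
$$

with $C$ independent of $\epsilon$. The density of states of the square lattice is bounded below throughout the band. For large $L$, therefore, $M^{-1}\sum_k\psi_k$ exceeds a constant times $\ln(1/\epsilon)$, uniformly in $q$. We fix $\epsilon$ so small that Eq. (24) is at most $-N$.

Now $N/3\le Z\le N/\epsilon$, each jump changes $Z$ by at most $1/\epsilon$, and the total jump rate is $O(N)$. Expanding $N_q/Z$ to first order in a jump leaves a remainder $O(N^{-2})$. Since $I_q=O(1)$,

$$
\mathcal L\frac{N_q}Z=\frac{I_q}Z+\frac{N_q(\lambda_qZ-\mathcal LZ)}{Z^2}+O(N^{-1})\le\frac{C-\epsilon^2N_q}{N}. \tag{25}
$$

Stationarity gives $\langle N_q\rangle\le C/\epsilon^2$, as claimed. In particular, a purely Ohmic bath supports no condensate under our drive.

The proof of Eq. (4) covers other cases without change. The dimension $d$ matters only in Eq. (18), so the bound holds for $0<s<\min(1,d/2)$, including chains with $s<1/2$. For $U=0$ the kicks can be replaced by the smooth modulation $f=1+\cos\Omega t$. The three averages are then $\alpha_0=\mathcal J_0(\theta_0)$, $\alpha_1=\frac12[\mathcal J_0(\theta_0)+\mathcal J_2(\theta_0)]$ and $\alpha_2=\mathcal J_1(\theta_0)$, where $\mathcal J_m$ are Bessel functions, and they are again positive.

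Our result has definite limits. It assumes instantaneous kicks at $U=4\Omega$ and a sharp threshold at $\Omega$, and we have not evaluated the constant $C$ numerically. It establishes condensation, but does not address superfluid stiffness. Nor does it cover a residual interaction or a bath coupling that stays finite as $L\to\infty$. With a residual interaction the low-lying modes become phonons, and our opening estimate gives a depletion $\int d^2k\,|k|^{-1-s}$. This converges for the same $s<1$, which suggests that the order survives but does not prove it.

We have shown that a periodic drive can sustain true long-range order in two dimensions in contact with a thermal bath. A suitable local bath is a long chain of resonators attached to each site by one end. Its semicircular spectral density has $s=1/2$, and it could be built in a superconducting array with tunable couplers. In an atomic realization one would release the cloud just after a kick. The signature is then a peak at zero momentum whose share of the atoms stays finite as the lattice grows.

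---

**References**

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[2] A. Robertson, V. M. Galitski, and G. Refael, Phys. Rev. Lett. **106**, 165701 (2011); arXiv:1011.2208.

[3] G. M. Eliashberg, JETP Lett. **11**, 114 (1970).

[4] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); P. C. Hohenberg, Phys. Rev. **158**, 383 (1967).

[5] A. Griessner, A. J. Daley, S. R. Clark, D. Jaksch, and P. Zoller, Phys. Rev. Lett. **97**, 220403 (2006).

[6] J. Lloyd and D. A. Abanin, arXiv:2506.21318.

[7] K. I. Seetharam, C.-E. Bardyn, N. H. Lindner, M. S. Rudner, and G. Refael, Phys. Rev. X **5**, 041050 (2015).

[8] L. Wanckel and A. Eckardt, arXiv:2604.01291.

[9] S. Diehl, A. Micheli, A. Kantian, B. Kraus, H. P. Büchler, and P. Zoller, Nat. Phys. **4**, 878 (2008).

[10] S. Caspar, F. Hebenstreit, D. Mesterházy, and U.-J. Wiese, arXiv:1604.03725.

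[11] D. Vorberg, W. Wustmann, R. Ketzmerick, and A. Eckardt, Phys. Rev. Lett. **111**, 240405 (2013); D. Vorberg, W. Wustmann, H. Schomerus, R. Ketzmerick, and A. Eckardt, Phys. Rev. E **92**, 062119 (2015).

[12] J. Knebel, M. F. Weber, T. Krüger, and E. Frey, Nat. Commun. **6**, 6977 (2015).

[13] A. Schnell, D. Vorberg, R. Ketzmerick, and A. Eckardt, arXiv:1705.06692; A. Schnell, L.-N. Wu, A. Widera, and A. Eckardt, arXiv:2204.07147.

[14] L.-k. Shi, O. Matsyshyn, and I. Sodemann Villadiego, arXiv:2610.36038.

[15] K. E. Bassler and Z. Rácz, Phys. Rev. E **52**, R9 (1995); J. Toner and Y. Tu, Phys. Rev. Lett. **75**, 4326 (1995).

[16] O. K. Diessel, J. Kim, and E. Altman, arXiv:2507.01959.

[17] T. N. Ikeda and M. Ueda, arXiv:2611.26123; Y. Liu and M. Xu, arXiv:2612.01765.

[18] M. Greiner, O. Mandel, T. W. Hänsch, and I. Bloch, Nature **419**, 51 (2002).

[19] S. Grosskinsky, F. Redig, and K. Vafayi, arXiv:1009.2799; S. Kim and I. Seo, arXiv:2007.05202.
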